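\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The obstacle problem with critical drift: a direct proof]{A direct proof of free boundary regularity for the fractional obstacle problem with critical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Fern\'andez-Real and Ros-Oton on the obstacle problem for $(-\Delta)^{1/2}+b\cdot\nabla$, and for more general operators of order 1 with drift. The theorem states that the regular part of the free boundary is open and $C^{1,\alpha}$, and gives an expansion of the solution there, with an exponent that depends on the normal direction.

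The proof rests on semiconvexity and the maximum principle. One iteration, applied twice, yields first the regularity of the free boundary and then the expansion. No Harnack inequality or regularity estimate for linear equations is quoted, and blow-ups are not classified.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the obstacle problem
\begin{equation}
\label{eq.pb}
\min\big\{(-\Delta)^{1/2}u+b\cdot\nabla u,\;u-\varphi\big\}=0\quad\textrm{in }\R^n,\qquad \lim_{|x|\to\infty}u(x)=0,
\end{equation}
where $b\in\R^n$ and
\begin{equation}
\label{eq.obst}
\|\varphi\|_{C^{2,1}(\R^n)}<\infty,\qquad \{\varphi>0\}\Subset\R^n.
\end{equation}
Problems of this kind come from the optimal stopping of jump processes. In \eqref{eq.pb} the diffusion and the drift have the same order. Hence the drift survives every blow-up, and it changes the rate at which $u$ separates from $\varphi$. The behaviour of $u$ at regular free boundary points was determined in \cite{FR18}. Our aim is to reach the same conclusions by a much shorter route.

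\subsection{Known results}
For $(-\Delta)^s$ without drift, the theory goes back to Silvestre \cite{Sil07} and to Caffarelli, Salsa, and Silvestre \cite{CSS08}. Caffarelli, Ros-Oton, and Serra \cite{CRS17} found an approach without monotonicity formulas, which covers general kernels; see also \cite{FR24,RW23}. When $s>\frac12$ a drift is a lower order term, and this case was treated in \cite{PP15,GPPS17}.

Fern\'andez-Real and Ros-Oton \cite{FR18} settled the critical case. They prove a $C^{1,\tau}$ estimate, classify convex global solutions, and obtain a $C^{1,\alpha}$ free boundary from the boundary Harnack inequalities of \cite{RS19}. For the expansion they then develop a boundary regularity theory in $C^{1,\alpha}$ domains. This involves barriers built on a regularised distance, H\"older estimates up to the boundary, a Liouville theorem in a half-space, and a second compactness argument.

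Later, Figalli, Ros-Oton, and Serra \cite{FRS23} gave a quantitative and more general version of this scheme, simplified the classification, and proved the optimal regularity of solutions. They rely on \cite{RS19} and on the linear theory of Dipierro, Ros-Oton, Serra, and Valdinoci \cite{DRSV22}, which includes expansions in $C^{1,\alpha}$ domains for all stable operators.

\subsection{Main result}
We prove the following theorem, which is \cite[Theorem 1.1]{FR18}.

\begin{thm}
\label{thm.1}
Assume \eqref{eq.obst}, and let $u$ solve \eqref{eq.pb}. At each point $x_0\in\de\{u=\varphi\}$, exactly one of the following holds:
\begin{enumerate}[\upshape(i)]
\item there are $\tilde\gamma(x_0)\in(0,1)$ and $c,C>0$ such that
\[
cr^{1+\tilde\gamma(x_0)}\le\sup_{B_r(x_0)}(u-\varphi)\le Cr^{1+\tilde\gamma(x_0)}\qquad\textrm{for all }r\in(0,1);
\]
\item for every $\eps>0$ there is $C_\eps$ such that
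\[
0\le \sup_{B_r(x_0)}(u-\varphi)\le C_\eps r^{2-\eps}\qquad\textrm{for all }r\in(0,1).
\]
\end{enumerate}
The points of type {\rm(i)} form a relatively open subset of the free boundary, which is locally a $C^{1,\alpha}$ graph. If $x_0$ is such a point and $\nu(x_0)$ is the unit normal pointing into $\{u>\varphi\}$, then
\begin{equation}
\label{eq.gamma1}
\tilde\gamma(x_0)=\frac12+\frac1\pi\arctan\big(b\cdot\nu(x_0)\big),
\end{equation}
and, for some $c_0>0$,
\begin{equation}
\label{eq.expansion}
u(x)-\varphi(x)=c_0\big((x-x_0)\cdot\nu(x_0)\big)_+^{1+\tilde\gamma(x_0)}+o\big(|x-x_0|^{1+\tilde\gamma(x_0)+\sigma}\big).
\end{equation}
The exponents $\alpha,\sigma>0$ depend only on $n$ and $\|b\|$.
\end{thm}

The proof starts from a positivity lemma: a supersolution whose negative part is small compared with its weighted integral is nonnegative in a smaller ball. We use it in three steps, with $w=u-\varphi$.

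First, if (ii) fails, then the zero set of a blow-up contains an open cone. The lemma then shows that $w$ is monotone in a cone of directions. We need nothing else about blow-ups, and their uniform convergence is enough.

Second, we iterate the lemma to show that a function $v$ is asymptotically a multiple of a function $h\geq0$ (Proposition~\ref{prop.iter}). With $v=\de_iw$ and $h=(\de_ew)_+$ this gives a $C^{1,\alpha}$ free boundary. The bound of $\sup h$ by an integral of $h$, usually supplied by a Harnack inequality, comes here from semiconvexity.

Third, we apply the \emph{same} iteration to $v=(\de_\nu w)_+$ and $h=(x\cdot\nu)_+^{\gamma}$. These solve equations in different domains. However, in $B_r$ a translation of $h$ by $Cr^{1+\alpha}$ puts either domain inside the other, and the iteration tolerates the resulting error. This gives \eqref{eq.expansion}, including $c_0>0$. It replaces the whole boundary regularity theory described above, and is the main simplification.

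Several ingredients are borrowed, although we prove all of them. Lemma~\ref{lem.pos} is a scale-invariant form of \cite[Lemma 6.2]{CRS17} and \cite[Lemma 6.2]{FR18}. De Silva and Savin \cite{DS20} showed that, for local equations, boundary Harnack inequalities follow by iterating an almost positivity property. Trapping $v$ between multiples of $h$ while controlling the tails is the scheme of \cite{RS19}, and the use of a bump function in Lemma~\ref{lem.growth} is also taken from there. The choice of scales and the blow-down in Section~\ref{sec.4} follow \cite{CRS17,FRS23}. Lemma~\ref{lem.liouv} is a known Liouville theorem (see \cite{Kuh21}), which we prove by doubling variables in the spirit of \cite{IL90}.

\subsection{More general nonlocal operators of order 1 with drift}
As in \cite{FR18}, we work with
\begin{equation}
\label{eq.L}
Lu(x)=\int_{\R^n}\left(\frac{u(x+y)+u(x-y)}{2}-u(x)\right)K(y)\,dy,\quad K(y)=\frac{\mu(y/|y|)}{|y|^{n+1}},
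\end{equation}
where $\mu$ is measurable and even, and $0<\lambda\le\mu\le\Lambda$. The problem becomes
\begin{equation}
\label{eq.pbL}
\min\big\{-Lu+b\cdot\nabla u,\;u-\varphi\big\}=0\quad\textrm{in }\R^n,\qquad \lim_{|x|\to\infty}u(x)=0.
\end{equation}
For $e\in\Sp^{n-1}$ we set
\begin{equation}
\label{eq.gamma}
\chi(e)=\frac\pi2\int_{\Sp^{n-1}}|\omega\cdot e|\,\mu(\omega)\,d\omega,\qquad
\gamma(e)=\frac12+\frac1\pi\arctan\frac{b\cdot e}{\chi(e)}.
\end{equation}
The general statement is \cite[Theorem 1.3]{FR18}.

\begin{thm}
\label{thm.2}
Let $L$ be as in \eqref{eq.L}, assume \eqref{eq.obst}, and let $u$ solve \eqref{eq.pbL}. Then all the conclusions of Theorem~\ref{thm.1} hold, with \eqref{eq.gamma1} replaced by
\[
\tilde\gamma(x_0)=\gamma\big(\nu(x_0)\big),
\]
and with $\alpha,\sigma>0$ depending only on $n$, $\lambda$, $\Lambda$, and $\|b\|$.
\end{thm}

The complementary results of \cite{FR18}, on global regularity and on concave obstacles, are not discussed here.

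\subsection{Structure of the work}
Section~\ref{sec.2} fixes the notation and collects some elementary facts. Section~\ref{sec.3} contains the positivity lemma and its iteration. The three steps above are carried out in Sections~\ref{sec.4}, \ref{sec.5}, and \ref{sec.6}, and Section~\ref{sec.7} deduces the theorems.

\section{Notation and preliminaries}
\label{sec.2}

Constants depending only on $n$, $\lambda$, $\Lambda$, and $\|b\|$ are called \emph{universal}. We write $g_\pm=\max\{\pm g,0\}$ and
\[
\LL=L-b\cdot\nabla,\qquad S_yg(x)=\frac{g(x+y)+g(x-y)}2-g(x).
\]
The operator $\LL$ commutes with translations, and $\LL[g(r\,\cdot)/r]=(\LL g)(r\,\cdot)$.

A function $g\in C(\R^n)$ is \emph{admissible} if $|g|\le C(1+|x|)^\beta$ for some $C$ and some $\beta<1$. For such $g$ and $r>0$ we define
\[
T_r(g)=\int_{\R^n}\frac{g(y)}{(r+|y|)^{n+1}}\,dy,\qquad \|g\|_r=\frac1r\sup_{B_{2r}}|g|+T_r(|g|).
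\]
Note that $\|1\|_r=C(n)/r$, and that $T_r(g)$ is nonincreasing in $r$ when $g\ge0$.

Equations and inequalities for $\LL g$ are understood in the sense of distributions: $\langle\LL g,\zeta\rangle=\int g\,(L+b\cdot\nabla)\zeta$ for $\zeta\in C_c^\infty$. Since $|L\zeta|\le C(1+|x|)^{-n-1}$, they pass to locally uniform limits under a common growth bound. A solution of \eqref{eq.pbL} is thus a continuous function $u\geq\varphi$, vanishing at infinity, with $\LL u\le0$ in $\R^n$ and $\LL u=0$ in $\{u>\varphi\}$. Viscosity solutions have these properties; see Remark~\ref{rem.visc}.

We use the maximum principle in the following form.

\begin{lem}
\label{lem.touch}
Let $G$ be admissible, with $G(z)=0$, and let $\eta\in\R$. If $G\ge0$ and $\LL G\le\eta$ in a neighbourhood of $z$, then $\int_{\R^n}G(z+y)K(y)\,dy\le\eta$.
\end{lem}

\begin{proof}
Let $\zeta(x)=|x-z|^2/(1+|x-z|^2)$, let $t>0$, and let $G_j$ be mollifications of $G$. The minimum of $F_j=G_j+t\zeta$ over a small fixed ball $\overline{B_{2\varrho}(z)}$ is attained at points $z_j\to z$. For large $j$ we have $\nabla F_j(z_j)=0$, so
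\[
\int_{\R^n}\big(F_j(z_j+y)-F_j(z_j)\big)K(y)\,dy=\LL F_j(z_j)\le\eta+Ct.
\]
The integrand is nonnegative in $B_\varrho$ and dominated outside $B_\varrho$. Apply Fatou's lemma, and let $t\downarrow0$.
\end{proof}

\begin{lem}
\label{lem.L1}
If an admissible function $g$ is a difference of two convex functions, then $\LL g$ belongs to $L^1_{\rm loc}(\R^n)$ and is given a.e.\ by the pointwise formula.
\end{lem}

\begin{proof}
If $V$ is convex and $0\le\zeta\in C_c^\infty(\R^n)$, then $\int|S_yV|\,\zeta=\int V\,S_y\zeta\le C|y|^2$ for $|y|\le1$. Hence $\zeta(x)S_yg(x)K(y)$ is integrable in $\R^n\times\R^n$, and Fubini's theorem gives the claim for $Lg$. Moreover, $\nabla g\in L^\infty_{\rm loc}$.
\end{proof}

\begin{rem}
\label{rem.visc}
Let $u$ be bounded and continuous, with $\LL u\le0$ in an open set in the viscosity sense. Its inf-convolutions are semiconcave viscosity supersolutions in slightly smaller sets. By Alexandrov's theorem they are twice differentiable a.e., so they satisfy the inequality a.e. By Lemma~\ref{lem.L1} they satisfy it as distributions, and hence so does $u$. Subsolutions are treated in the same way.
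\end{rem}

From now on $u$ solves \eqref{eq.pbL}, and
\[
w=u-\varphi\geq0,\qquad \Omega=\{w>0\},\qquad f=-\LL\varphi.
\]

\begin{lem}
\label{lem.basic}
We have $w\in C^1(\R^n)$. After dividing $u$ and $\varphi$ by a constant,
\begin{equation}
\label{eq.w}
|\nabla w|\le1,\quad D^2w\ge-{\rm Id},\quad |\nabla f|\le1\quad\textrm{in }\R^n,\qquad \LL w=f\quad\textrm{in }\Omega.
\end{equation}
In particular, $\nabla w=0$ outside $\Omega$, and $|\LL\de_\xi w|\le|\xi|$ in $\Omega$ for all $\xi\in\R^n$. Moreover, for every $r>0$,
\begin{equation}
\label{eq.supint}
\frac1r\sup_{B_{2r}}|\nabla w|\le C(n)\left(1+\frac1{r^{n+1}}\int_{B_{3r}}|\nabla w|\right).
\end{equation}
\end{lem}

\begin{proof}
We begin with a standard comparison argument, as in \cite{Sil07}. Let $U\ge\varphi$ be continuous, with a nonnegative limit at infinity and $\LL U\le0$ in $\R^n$. Then $U\ge u$. Otherwise $U-u$ would have a negative global minimum at a point of $\Omega$, and Lemma~\ref{lem.touch} would force $U-u$ to be a negative constant, which is impossible at infinity. The choices
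\[
U=u(\cdot+y)+C|y|,\qquad U=\tfrac12\big(u(\cdot+y)+u(\cdot-y)\big)+C|y|^2
\]
show that $u$ is Lipschitz and semiconvex. Since $f$ is Lipschitz by \eqref{eq.obst}, we get \eqref{eq.w}.

The mollifications $u_j$ of $u$ satisfy $Lu_j\le b\cdot\nabla u_j\le C$ and $S_yu_j\ge-C\min\{|y|^2,1\}$. By Fatou's lemma, $\int S_yu(x)K(y)\,dy\le C$ at every $x$. If $p$ and $q$ are subgradients of $u$ at $x$, then $2S_yu(x)\ge|(p-q)\cdot y|-C|y|^2$, and the integral diverges unless $p=q$. So $u$ is differentiable everywhere and, being semiconvex, it is $C^1$.

Finally, semiconvexity gives $(\nabla w(y)-\nabla w(x))\cdot(y-x)\ge-|y-x|^2$. Hence
\[
\Big(\nabla w(x)\cdot\frac{y-x}{|y-x|}\Big)_+\le|\nabla w(y)|+r\qquad\textrm{for }y\in B_r(x),
\]
and integration in $y$ yields \eqref{eq.supint}.
\end{proof}

We keep the normalisation \eqref{eq.w} throughout. The last preliminary is the half-space solution, known from \cite{CF13,FR18}.

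\begin{lem}
\label{lem.1D}
Let $e\in\Sp^{n-1}$ and $h(x)=(x\cdot e)_+^{\gamma(e)}$. Then $\LL h=0$ in $\{x\cdot e>0\}$. Moreover, $\gamma_*\le\gamma(e)\le1-\gamma_*$ for a universal $\gamma_*>0$.
\end{lem}

\begin{proof}
Write $\gamma=\gamma(e)$, $\chi=\chi(e)$, and $t=x\cdot e>0$. Polar coordinates and an integration by parts give
\[
Lh(x)=\frac{\chi t^{\gamma-1}}{\pi}\;{\rm p.v.}\!\int_\R\frac{s_+^\gamma-1}{(s-1)^2}\,ds
=\frac{\chi\gamma t^{\gamma-1}}{\pi}\;{\rm p.v.}\!\int_0^\infty\frac{s^{\gamma-1}}{s-1}\,ds.
\]
The last integral is Euler's, and equals $-\pi\cot(\pi\gamma)=\pi\, b\cdot e/\chi$. Thus $Lh=b\cdot\nabla h$. The bounds on $\gamma$ follow from $\chi\ge c(n)\lambda$.
\end{proof}

\section{A positivity lemma and its iteration}
\label{sec.3}

The two results of this section do not involve the obstacle problem. The first is the positivity lemma.

\begin{lem}
\label{lem.pos}
There is a universal $c_*\in(0,1)$ with the following property. Let $g$ be admissible, let $\eta\ge0$, and assume that $\LL g\le\eta$ in $B_{2r}\cap\{g<0\}$. If $\eta+\|g_-\|_r\le c_*T_r(g)$, then $g\ge0$ in $B_r$.
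\end{lem}

\begin{proof}
Replacing $g$ by $g(r\,\cdot)/r$, we may take $r=1$. Suppose that $g$ is negative somewhere in $B_1$, and let $m=\sup_{B_2}g_->0$. Fix a smooth $\psi\geq0$ with $\psi=0$ in $B_1$ and $\psi=1$ outside $B_{3/2}$. The minimum of $g+m\psi$ over $\overline{B_2}$ is a negative number $-t$, attained at some $z\in B_{3/2}$ with $g(z)<0$.

The function $G=g+m\psi+t$ vanishes at $z$, and satisfies $G\ge g_+$ in $B_2$ and $G\ge g$ in $\R^n$. Near $z$ we have $\LL G\le\eta+Cm$. By Lemma~\ref{lem.touch},
\[
\eta+Cm\ge\int_{\R^n}G(y)K(y-z)\,dy\ge c\,T_1(g_+)-C\,T_1(g_-).
\]
Hence $T_1(g)\le C(\eta+\|g_-\|_1)$, which is a contradiction if $c_*<1/C$.
\end{proof}

We shall also need the conclusion of the lemma up to an error.

\begin{defi}
\label{defi.P}
Let $\eta,\delta\ge0$. An admissible function $g$ has property $P_r(\eta,\delta)$ if
\[
\eta+\|g_-\|_r\le c_*T_r(g)\qquad\Longrightarrow\qquad g\ge-\delta\quad\textrm{in }B_r.
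\]
\end{defi}

Lemma~\ref{lem.pos} provides $P_r(\eta,0)$. Since $\|1\|_r=C(n)/r$, the definition gives at once
\begin{equation}
\label{eq.perturb}
\tilde g\textrm{ has }P_r(\eta,0),\quad \sup_{\R^n}|g-\tilde g|\le\delta\qquad\Longrightarrow\qquad g\textrm{ has }P_r(\eta+C\delta/r,\delta),
\end{equation}
with $C=C(n)$. The iteration uses the equation only through this property.

\begin{prop}
\label{prop.iter}
Given $\theta\in(0,1)$ and $H\ge1$, there are $\eps,\rho\in(0,1)$ and $\sigma\in(0,\theta]$, depending only on $\theta$, $H$, and universal constants, such that the following holds.

Let $R,D>0$, and let $v$ and $h\ge0$ be admissible, with $\|v\|_R\le\eps DT_R(h)$. Assume that, for $0<r\le R$:
\begin{enumerate}[\upshape(a)]
\item $\|h\|_r\le HT_r(h)$, and $r^\theta T_r(h)$ is nonincreasing in $r$;
\item the functions $\pm(v-ah)$ have property $P_r(\eta_r,\delta_r)$ for all $|a|\le4D$, where
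\[
\eta_r+\delta_r/r\le\eps D\,(r/R)^\theta\,T_r(h).
\]
\end{enumerate}
Then there is $a\in\R$ such that
\begin{equation}
\label{eq.iter}
|v-ah|\le3D\,(r/R)^\sigma h+\delta_r\quad\textrm{in }B_r,\qquad\textrm{for }r=\rho^kR,\ k=0,1,2,\dots
\end{equation}
\end{prop}

\begin{proof}
Let $\kappa=c_*/(8H)$ and $\tau=c_*\kappa/4$. We fix $\rho\le\frac12$ below, with $\rho^\theta\le1-\kappa$, and define $\eps=\rho\tau$ and $\rho^\sigma=1-\kappa$. Set
\[
r_k=\rho^kR,\qquad D_k=(1-\kappa)^kD,\qquad t_k=T_{r_k}(h).
\]
By (a) and (b),
\begin{equation}
\label{eq.errors}
t_k\le\rho^\theta t_{k+1},\qquad \eta_{r_k}+\delta_{r_k}/r_k\le\rho\tau D_kt_k.
\end{equation}
We construct numbers $a_k$, with $a_0=0$ and $|a_{k+1}-a_k|=2\kappa D_k$, such that
\begin{equation}
\label{eq.ind}
E_k:=\big(|v-a_kh|-D_kh\big)_+\qquad\textrm{satisfies}\qquad\|E_k\|_{r_k}\le\tau D_kt_k.
\end{equation}
For $k=0$ this holds because $E_0\le|v|$. Assume it for some $k$. Note that $|a_k|\le2D$, so (b) covers the two functions used next.

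{\it Step 1: Improvement in $B_{r_k}$.} Let $g=\pm(v-a_kh)$, with the sign for which $T_{r_k}(g)\ge0$. Then $|g|\le D_kh+E_k$. The function $G=g+(1-3\kappa)D_kh$ satisfies $G_-\le3\kappa D_kh+E_k$, and so
\[
\eta_{r_k}+\|G_-\|_{r_k}\le(3\kappa H+2\tau)D_kt_k\le\tfrac12c_*D_kt_k\le c_*T_{r_k}(G).
\]
The function $G'=(1+\kappa)D_kh-g$ satisfies $G'\ge\kappa D_kh-E_k$, and so
\[
\eta_{r_k}+\|G'_-\|_{r_k}\le2\tau D_kt_k\le c_*(\kappa-\tau)D_kt_k\le c_*T_{r_k}(G').
\]
By (b), both $G$ and $G'$ are at least $-\delta_{r_k}$ in $B_{r_k}$. With $a_{k+1}=a_k\pm2\kappa D_k$ (same sign as in $g$), this reads
\begin{equation}
\label{eq.step}
|v-a_{k+1}h|\le D_{k+1}h+\delta_{r_k}\quad\textrm{in }B_{r_k}.
\end{equation}

{\it Step 2: The next scale.} We have $E_{k+1}\le\delta_{r_k}$ in $B_{r_k}\supset B_{2r_{k+1}}$, and $E_{k+1}\le E_k+3\kappa D_kh$ everywhere. Outside $B_{r_k}$ we have $r_k+|y|\le2(r_{k+1}+|y|)$. Therefore, by \eqref{eq.errors} and \eqref{eq.ind},
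\begin{align*}
\|E_{k+1}\|_{r_{k+1}}&\le\delta_{r_k}\|1\|_{r_{k+1}}+2^{n+1}T_{r_k}(E_k+3\kappa D_kh)\\
&\le C(n)D_kt_k\le C(n)\rho^\theta D_kt_{k+1}.
\end{align*}
Fixing $\rho$ so that $C(n)\rho^\theta\le\tau(1-\kappa)$ closes the induction.

The limit $a=\lim a_k$ satisfies $|a-a_{k+1}|\le2D_{k+1}$, and \eqref{eq.iter} follows from \eqref{eq.step}.
\end{proof}

\section{Monotonicity around regular points}
\label{sec.4}

In this section we show that $w$ is monotone in a cone of directions near any point where alternative (ii) fails. The following definition records all that is needed later.

\begin{defi}
Let $e\in\Sp^{n-1}$ and $\ell\ge1$. We call $x_0\in\de\Omega$ an \emph{$(e,\ell)$-point} if
\[
|\nabla w|\le\ell\,\de_ew\quad\textrm{near }x_0,\qquad\textrm{and}\qquad\lim_{r\downarrow0}T_r\big(|\nabla w(x_0+\cdot)|\big)=\infty.
\]
\end{defi}

\begin{prop}
\label{prop.cone}
Let $0\in\de\Omega$, and assume that $\limsup_{r\downarrow0}r^{-1-\beta}\sup_{B_r}w=\infty$ for some $\beta\in(0,1)$. Then $0$ is an $(e,\ell)$-point for some $e$ and $\ell$.
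\end{prop}

The proof requires two lemmas on global solutions.

\begin{lem}
\label{lem.liouv}
If $g$ is admissible and $\LL g=0$ in $\R^n$, then $g$ is constant.
\end{lem}

\begin{proof}
By mollification we may assume that $g$ is smooth. Let $|g|\le C(1+|x|)^\beta$ with $\beta\in(0,1)$, fix $p\in(\beta,1)$, and for $0<\kappa\le\frac12(2-2^p)$ set
\[
q(x,z)=\big(1+|z|^2+\kappa^2|x|^2\big)^{1/2}.
\]
Suppose that $g$ is not constant. Then $\big(g(x+z)-g(x)\big)/q(x,z)^p$, which tends to $0$ at infinity, has a positive maximum at some $(x_0,z_0)$. Multiplying $g$ by a constant, we make this maximum equal to $1$. Let $q_0=q(x_0,z_0)\geq|z_0|$, and
\[
F(x)=q(x,z_0)^p-g(x+z_0)+g(x),\qquad\textrm{so that}\quad F\ge0=F(x_0).
\]

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Splitting the integral at $|y|=\langle x\rangle/2$, one finds $|\LL\langle\cdot\rangle^p|\le C\langle\cdot\rangle^{p-1}$. Since $q(x,z_0)=\langle z_0\rangle\big\langle\kappa x/\langle z_0\rangle\big\rangle$ and $\LL g=0$, scaling gives
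\[
\LL F(x_0)\le C\kappa\,q_0^{p-1}.
\]

On the other hand, $q(x,2z_0)\le2q(x,z_0)$, and $q(x+z_0,z_0)\ge(1-\kappa)q(x,z_0)$ because $q$ is $\kappa$-Lipschitz in $x$. Using $g(x+2z_0)-g(x)\le q(x,2z_0)^p$, we get
\[
F(x)+F(x+z_0)\ge(2-\kappa-2^p)\,q(x,z_0)^p\ge c\,q_0^p\qquad\textrm{for }x\in B_{q_0}(x_0).
\]
Hence $\int_{B_{2q_0}(x_0)}F\ge c\,q_0^{n+p}$, and
\[
\LL F(x_0)=\int_{\R^n}F(x_0+y)K(y)\,dy\ge c\,q_0^{p-1}.
\]
As $c$ and $C$ do not depend on $\kappa$, this is a contradiction for small $\kappa$.
\end{proof}

\begin{lem}
\label{lem.global}
Let $W\ge0$ be convex in $\R^n$, with $W(0)=0$, $W\not\equiv0$, and $|\nabla W|\le C(1+|x|)^\beta$ for some $\beta\in(0,1)$. Let $Z=\{W=0\}$, and assume that
\begin{equation}
\label{eq.global}
\LL\big(W(\cdot+z)-W\big)=0\quad\textrm{outside }Z\cup(Z-z),\qquad\textrm{for all }z\in\R^n.
\end{equation}
Then the closed convex cone $\Sigma=\bigcap_{R>0}R^{-1}Z$ has nonempty interior.
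\end{lem}

\begin{proof}
Suppose not. Then $\Sigma$ lies in a hyperplane. Fix $p\in(\beta,1)$, let $m(R)=\max_{\overline{B_R}}W$, and let $R_j$ maximise $m(R)/R^{1+p}$ over $R\ge j$. The convex functions $W_j=W(R_j\,\cdot)/m(R_j)$ satisfy $0\le W_j\le\max\{1,|x|\}^{1+p}$, and hence $|\nabla W_j|\le C(1+|x|)^p$. A subsequence converges locally uniformly to a convex $V\ge0$ with $V(0)=0$ and $\max_{\overline{B_1}}V=1$.

Fix $z$ and let $g=V(\cdot+z)-V$. The closed sets $R^{-1}Z$ decrease to $\Sigma$ as $R\to\infty$, so \eqref{eq.global} gives $\LL g=0$ outside the null set $\Sigma\cup(\Sigma-z)$. By Lemma~\ref{lem.L1}, $\LL g=0$ in $\R^n$, and by Lemma~\ref{lem.liouv}, $g$ is constant. Thus $V(z)=g(0)=g(-z)=-V(-z)\le0$. As $z$ is arbitrary, $V\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.cone}]
Let $M(r)=\max_{\overline{B_r}}|\nabla w|$, and let $r_k$ maximise $M(r)/r^\beta$ over $r\ge1/k$. By assumption $M(r_k)/r_k^\beta\to\infty$. Hence $r_k\to0$ and $\eta_k:=r_k/M(r_k)\to0$. By \eqref{eq.supint}, $T_{r_k}(|\nabla w|)\to\infty$, and by monotonicity $T_r(|\nabla w|)\to\infty$ as $r\downarrow0$.

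{\it Step 1: Blow-up.} The functions $w_k(x)=w(r_kx)/(r_kM(r_k))$ satisfy
\[
\max_{\overline{B_1}}|\nabla w_k|=1,\qquad|\nabla w_k|\le\max\{1,|x|\}^\beta,\qquad D^2w_k\ge-\eta_k{\rm Id},
\]
and $\LL w_k=f_k$ in $\{w_k>0\}$, with $|\nabla f_k|\le\eta_k$. A subsequence converges locally uniformly to a convex $W\ge0$, which vanishes at $0$ and satisfies \eqref{eq.global}. If $x_k\in\overline{B_1}$ and $|\nabla w_k(x_k)|=1$, then $w_k(x_k+\nabla w_k(x_k))\ge1-\eta_k/2$. So $W\not\equiv0$, and Lemma~\ref{lem.global} applies.

Choose $e\in\Sp^{n-1}$ and $t>0$ such that the $2n$ vectors $e\pm te_i$ are interior to $-\Sigma$, and let $\xi$ be one of them. Since $W$ is convex and vanishes on the ray $-\R_+\xi$, we have $g:=W-W(\cdot-\xi)\ge0$. Moreover $g\not\equiv0$, for otherwise $W(x)=W(x-j\xi)=0$ for every $x$ and all large $j$.

{\it Step 2: Back to $w$.} By semiconvexity,
\[
\de_\xi w_k\ge w_k-w_k(\cdot-\xi)-\eta_k|\xi|^2/2.
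\]
The right-hand side converges locally uniformly to $g$, and is bounded by $C(1+|x|)^\beta$. Therefore
\[
\|(\de_\xi w_k)_-\|_1\to0,\qquad\liminf_{k\to\infty}T_1(\de_\xi w_k)\ge T_1(g)>0.
\]
Also, $\LL\de_\xi w_k\le\eta_k|\xi|$ in $\{\de_\xi w_k<0\}\subset\{w_k>0\}$. For large $k$, Lemma~\ref{lem.pos} gives $\de_\xi w_k\ge0$ in $B_1$ for all $2n$ choices of $\xi$. This means that $t|\de_iw|\le\de_ew$ in $B_{r_k}$ for $i=1,\dots,n$.
\end{proof}

\section{$C^{1,\alpha}$ regularity of the free boundary}
\label{sec.5}

We now apply Proposition~\ref{prop.iter} to the derivatives of $w$.

\begin{prop}
\label{prop.fb}
Let $0$ be an $(e,\ell)$-point, and let $h=(\de_ew)_+$. Then $\de\Omega$ is a $C^{1,\alpha}$ graph near $0$, where $\alpha\in(0,1)$ depends only on $\ell$ and universal constants.

Let $\nu(z)$ be the unit normal pointing into $\Omega$, and let $A(z)=\nu(z)/(\nu(z)\cdot e)$. There is $C_1$ such that, for all $z\in\de\Omega$ near $0$ and all small $r$,
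\begin{gather}
\label{eq.grad}
|\nabla w-A(z)h|\le C_1r^\alpha h\quad\textrm{in }B_r(z),\\
\label{eq.flat}
\{x\cdot\nu(z)>C_1r^{1+\alpha}\}\cap B_r\subset(\Omega-z)\cap B_r\subset\{x\cdot\nu(z)\ge-C_1r^{1+\alpha}\}.
\end{gather}
Moreover, each such $z$ is a $(\nu(z),2)$-point.
\end{prop}

We start with two observations. First, let $z\in\de\Omega$, and suppose that $\de_\xi w\ge0$ in $B_r(z)$ for all $\xi$ in an open cone $\mathcal C$. Then
\begin{equation}
\label{eq.cones}
(z+\mathcal C)\cap B_r(z)\subset\Omega,\qquad(z-\mathcal C)\cap B_r(z)\cap\overline\Omega=\varnothing.
\end{equation}
Indeed, in the first set $w(x)\ge w(y)>0$ for $y\in\Omega$ close to $z$, while in the open set $(z-\mathcal C)\cap B_r(z)$ we have $w\le w(z)=0$. In a ball where $|\nabla w|\le\ell\,\de_ew$, this applies to the cone generated by $B_{1/\ell}(e)$.

Second, let $0$ be an $(e,\ell)$-point, with $|\nabla w|\le\ell\,\de_ew$ in $B_{2r_0}$, and let $h=(\de_ew)_+$. The function $h-\de_ew$ is bounded and vanishes in $B_{2r_0}$, and $T_r(|\nabla w|)\le\ell\,T_r(h)+C/r_0$. Hence, for some $C_0\ge1$,
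\begin{equation}
\label{eq.h}
|\LL h|\le C_0\quad\textrm{in }\Omega\cap B_{r_0},\qquad\textrm{and}\qquad\lim_{r\downarrow0}T_r(h)=\infty.
\end{equation}

The next lemma verifies hypothesis (a) of Proposition~\ref{prop.iter}.

\begin{lem}
\label{lem.growth}
Let $0\in\de\Omega$, $h=(\de_ew)_+$, and $C_0\ge1$. Assume that
\[
|\nabla w|\le\ell\,\de_ew\ \textrm{ in }B_{3R},\qquad|\LL h|\le C_0\ \textrm{ in }\Omega\cap B_{3R},\qquad c_*T_R(h)\ge4C_0.
\]
Then there are $\theta\in(0,1)$ and $H\ge1$, depending only on $\ell$ and universal constants, such that for $0<r\le R$ we have $\|h\|_r\le HT_r(h)$, the function $r^\theta T_r(h)$ is nonincreasing, and $h\not\equiv0$ in $B_r$.
\end{lem}

\begin{proof}
Let $r\le R$ and $T=T_r(h)$, so that $c_*T\ge4C_0$ and $T\ge1$. By \eqref{eq.supint} we have $\|h\|_r\le C(1+\ell T)\le HT$.

Fix a nonzero function $0\le\psi\in C_c^\infty(B_{1/(2\ell)})$ and let $\psi_r(x)=r\psi(x/r-e/2)$. By \eqref{eq.cones}, $\psi_r$ is supported in $\Omega\cap B_r$. By scaling, $\|\psi_r\|_r\le C_\ell$ and $|\LL\psi_r|\le C_\ell$. The function
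\[
g=h-\frac{c_*T}{4C_\ell}\,\psi_r
\]
satisfies $\LL g\le c_*T/2$ in $\{g<0\}\subset\Omega\cap B_r$, as well as $\|g_-\|_r\le c_*T/4$ and $T_r(g)\ge3T/4$. By Lemma~\ref{lem.pos}, $g\ge0$ in $B_r$. Hence $\int_{B_r}h\ge c_\ell\,r^{n+1}T>0$, and
\[
-r\frac{d}{dr}T_r(h)=(n+1)\int_{\R^n}\frac{r\,h(y)\,dy}{(r+|y|)^{n+2}}\ge\frac{c(n)}{r^{n+1}}\int_{B_r}h\ge\theta\,T_r(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.fb}]
Take $\theta$ and $H$ from Lemma~\ref{lem.growth}, and let $\eps$, $\rho$, and $\alpha:=\sigma$ be the corresponding constants of Proposition~\ref{prop.iter}. For $|z|\le R$ we have $T_R(h(z+\cdot))\ge2^{-n-1}T_R(h)$. So, by \eqref{eq.h}, we can fix $R\le r_0/4$ such that
\begin{equation}
\label{eq.large}
\min\{\eps,c_*\}\;T_R\big(h(z+\cdot)\big)\ge5C_0\qquad\textrm{for all }z\in\de\Omega\cap B_R.
\end{equation}

{\it Step 1: The direction of $\nabla w$.} Move the origin to such a point $z$, and let $v=\de_iw$ and $D=\max\{1,\|1\|_R\}$. Then $\|v\|_R\le D\le\eps DT_R(h)$, and (a) holds by Lemma~\ref{lem.growth}. For $|a|\le4D$, the function $v-ah$ vanishes outside $\Omega$, and $|\LL(v-ah)|\le5C_0D$ in $\Omega\cap B_{2R}$. By Lemma~\ref{lem.pos}, (b) holds with $\delta_r=0$ and $\eta_r=5C_0D$, since
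\[
5C_0D\le\eps DT_R(h)\le\eps D\,(r/R)^\theta\,T_r(h).
\]
Proposition~\ref{prop.iter}, applied for $i=1,\dots,n$, gives a vector $A(z)$ for which \eqref{eq.grad} holds for all $r\le R$, with $C_1$ independent of $z$.

Recall that $h$ is not identically zero in any ball centred at $z$. Taking the scalar product with $e$ in \eqref{eq.grad} and letting $r\downarrow0$, we get $A(z)\cdot e=1$. In particular $|A(z)|\ge1$. Using \eqref{eq.grad} in $B_r(z)\subset B_{2r}(z')$ with $r=|z-z'|$, we also get
\begin{equation}
\label{eq.holder}
|A(z)-A(z')|\le C|z-z'|^\alpha\qquad\textrm{for }z,z'\in\de\Omega\cap B_{R/4}.
\end{equation}

{\it Step 2: The free boundary.} By \eqref{eq.cones}, near $0$ the set $\Omega$ is the epigraph of a Lipschitz function in the direction $e$. Define $\nu(z)=A(z)/|A(z)|$. By \eqref{eq.grad}, $\de_\xi w\ge0$ in $B_r(z)$ whenever $\xi\cdot\nu(z)>C_1r^\alpha|\xi|$. Now \eqref{eq.cones} gives \eqref{eq.flat}, and shows that $\de\Omega\cap B_r(z)$ lies within $C_1r^{1+\alpha}$ of the hyperplane $z+\nu(z)^\perp$. Thus the graph is differentiable at $z$ with normal $\nu(z)$, and it is $C^{1,\alpha}$ by \eqref{eq.holder}.

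Finally, if $C_1r^\alpha\le\frac13$, then \eqref{eq.grad} gives
\[
|\nabla w|\le\big(|A(z)|+\tfrac13\big)h\le2\big(|A(z)|-\tfrac13\big)h\le2\,\de_{\nu(z)}w\quad\textrm{in }B_r(z).
\]
Since $T_r(h(z+\cdot))\ge(R/r)^\theta\,T_R(h(z+\cdot))\to\infty$, the point $z$ is a $(\nu(z),2)$-point.
\end{proof}

\section{Expansion at regular points}
\label{sec.6}

We next apply Proposition~\ref{prop.iter} a second time, to compare the normal derivative of $w$ with the half-space solution.

\begin{prop}
\label{prop.exp}
Let $0$ be a $(\nu,2)$-point, where $\nu=\nu(0)$, and let $\gamma=\gamma(\nu)$. Then there are $a>0$, $C>0$, and a universal $\sigma>0$ such that
\[
\big|\nabla w(x)-a\,(x\cdot\nu)_+^\gamma\,\nu\big|\le C|x|^{\gamma+\sigma}\qquad\textrm{near }0.
\]
\end{prop}

\begin{proof}
Let $\alpha$ and $C_1$ be given by Proposition~\ref{prop.fb} with $e=\nu$ and $\ell=2$, so that $\alpha$ is universal. Set
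\[
v=(\de_\nu w)_+,\qquad h=(x\cdot\nu)_+^\gamma,\qquad\theta=\alpha\gamma_*\le\min\{\alpha\gamma,\,1-\gamma\}.
\]
By \eqref{eq.h}, $|\LL v|\le C_0$ in $\Omega$ near $0$, and $T_r(v)\to\infty$ as $r\downarrow0$. By Lemma~\ref{lem.growth}, $\|v\|_r\le HT_r(v)$ for small $r$, with $H$ universal. Since $T_r(h)=T_1(h)r^{\gamma-1}$ and $T_1(h)\ge c(n)$, hypothesis (a) of Proposition~\ref{prop.iter} holds for $h$ after enlarging $H$. Let $\eps,\rho,\sigma$ be the resulting universal constants. For a small $R$, to be chosen, define $D$ by
\[
\eps DT_R(h)=HT_R(v).
\]
Then $\|v\|_R\le\eps DT_R(h)$. In Steps 1 and 2, the constants $C$ are independent of $R$.

{\it Step 1: Hypothesis {\rm (b)}.} For $r\le R$, let $d_r=2C_1(2r)^{1+\alpha}$ and
\[
h^\pm=(x\cdot\nu\pm d_r)_+^\gamma,\qquad\textrm{so that}\quad|h^\pm-h|\le d_r^\gamma\quad\textrm{in }\R^n.
\]
By \eqref{eq.flat}, inside $B_{2r}$ we have $\{h^->0\}\subset\Omega\subset\{h^+>0\}$. Let $0<a\le4D$. Inside $B_{2r}$, the function $v-ah^-$ can be negative only in $\{h^->0\}$, and $ah^+-v$ can be negative only in $\Omega$. In each case $|\LL v|\le C_0$ on that set, and the translate of $h$ involved solves the equation there, by Lemma~\ref{lem.1D}. So both functions have property $P_r(C_0,0)$. By \eqref{eq.perturb}, $\pm(v-ah)$ have property $P_r(\eta_r,\delta_r)$ with
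\[
\delta_r=4D\,d_r^\gamma,\qquad\eta_r=C_0+C\delta_r/r.
\]
For $a\le0$ the same is trivially true, because $v-ah\ge0$ and $T_r(ah-v)\le0<\eta_r$. Moreover,
\begin{equation}
\label{eq.small}
\frac{\eta_r+\delta_r/r}{DT_r(h)}\le\frac{C}{T_R(v)}\Big(\frac rR\Big)^{1-\gamma}+Cr^{\alpha\gamma}\le C\Big(\frac1{T_R(v)}+R^{\alpha\gamma}\Big)\Big(\frac rR\Big)^\theta.
\end{equation}
The factor in front of $(r/R)^\theta$ tends to $0$ with $R$. Hence, for every small $R$, (b) holds and there is $a\in\R$ satisfying \eqref{eq.iter}.

{\it Step 2: Positivity of $a$.} Let $g=v-a'h$ with $a'=c_*\eps D/(4H^2)$. Then $a'HT_R(h)=c_*T_R(v)/4$, and so
\[
\|g_-\|_R\le\tfrac14c_*T_R(v),\qquad T_R(g)\ge\tfrac34T_R(v).
\]
By \eqref{eq.small}, $\eta_R\le\frac12c_*T_R(v)$ for small $R$. Property $P_R(\eta_R,\delta_R)$ then gives $v\ge a'h-\delta_R$ in $B_R$. Comparing this with \eqref{eq.iter} at the point $\frac12\rho^kR\,\nu$, we find
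\[
\frac aD\ge\frac{c_*\eps}{4H^2}-3\rho^{k\sigma}-C\rho^{-k\gamma}R^{\alpha\gamma}.
\]
We fix first $k$ large and then $R$ small, so that $a>0$.

{\it Step 3: Conclusion.} Since $\delta_r=Cr^{\gamma+\alpha\gamma}$ and $\sigma\le\alpha\gamma$, estimate \eqref{eq.iter} gives $|v-ah|\le C|x|^{\gamma+\sigma}$ near $0$. Then \eqref{eq.grad}, in which now $A(0)=\nu$, gives $|\nabla w-v\nu|\le C|x|^\alpha v\le C|x|^{\gamma+\alpha}$. Adding the two bounds completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm.1} and \ref{thm.2}}
\label{sec.7}

It remains to assemble the three steps.

\begin{proof}[Proof of Theorem~\ref{thm.2}]
Alternatives (i) and (ii) exclude each other, because $\tilde\gamma(x_0)<1$. Suppose that (ii) fails at $x_0\in\de\Omega$. Since $w$ is Lipschitz, it fails for some $\eps\in(0,1)$. By Proposition~\ref{prop.cone} with $\beta=1-\eps$, the point $x_0$ is an $(e,\ell)$-point.

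By Proposition~\ref{prop.fb}, every $z\in\de\Omega$ close to $x_0$, including $x_0$, is a $(\nu(z),2)$-point. Applying that proposition again, now with $\ell=2$, we see that $\de\Omega$ is a $C^{1,\alpha}$ graph near $x_0$ with $\alpha$ universal.

At each such $z$ we integrate the estimate of Proposition~\ref{prop.exp} along segments starting at $z$. With $\gamma=\gamma(\nu(z))$ and some $a>0$, we obtain
\[
\Big|w(x)-\frac a{1+\gamma}\big((x-z)\cdot\nu(z)\big)_+^{1+\gamma}\Big|\le C|x-z|^{1+\gamma+\sigma}\qquad\textrm{near }z.
\]
This is \eqref{eq.expansion}, with $\sigma/2$ in place of $\sigma$. It implies (i) at $z$ for small $r$, with $\tilde\gamma(z)=\gamma(\nu(z))$. The remaining $r\in(0,1)$ are covered because $\sup_{B_r(z)}w$ is bounded and nondecreasing in $r$. Thus (i) holds at $x_0$ and at all nearby free boundary points, which proves the dichotomy and the openness.
\end{proof}

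\begin{proof}[Proof of Theorem~\ref{thm.1}]
Polar coordinates and $\int_0^\infty(1-\cos s)s^{-2}\,ds=\pi/2$ give $-L\cos(x\cdot e)=\chi(e)\cos(x\cdot e)$. For $-L=(-\Delta)^{1/2}$ this forces $\chi\equiv1$, and Theorem~\ref{thm.2} applies.
\end{proof}

\begin{thebibliography}{DRSV22}

\bibitem[CF13]{CF13} L. Caffarelli, A. Figalli, \emph{Regularity of solutions to the parabolic fractional obstacle problem}, J. Reine Angew. Math. 680 (2013), 191--233.

\bibitem[CRS17]{CRS17} L. Caffarelli, X. Ros-Oton, J. Serra, \emph{Obstacle problems for integro-differential operators: regularity of solutions and free boundaries}, Invent. Math. 208 (2017), 1155--1211.

\bibitem[CSS08]{CSS08} L. Caffarelli, S. Salsa, L. Silvestre, \emph{Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian}, Invent. Math. 171 (2008), 425--461.

\bibitem[DS20]{DS20} D. De Silva, O. Savin, \emph{A short proof of boundary Harnack inequality}, J. Differential Equations 269 (2020); arXiv:1909.00062.

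\bibitem[DRSV22]{DRSV22} S. Dipierro, X. Ros-Oton, J. Serra, E. Valdinoci, \emph{Non-symmetric stable operators: regularity theory and integration by parts}, Adv. Math. 401 (2022); arXiv:2012.04833.

\bibitem[FR18]{FR18} X. Fern\'andez-Real, X. Ros-Oton, \emph{The obstacle problem for the fractional Laplacian with critical drift}, Math. Ann. 371 (2018), 1683--1735. Numbering as in arXiv:1610.04200.

\bibitem[FR24]{FR24} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Progress in Mathematics 350, Birkh\"auser, 2024.

\bibitem[FRS23]{FRS23} A. Figalli, X. Ros-Oton, J. Serra, \emph{Regularity theory for nonlocal obstacle problems with critical and subcritical scaling}, arXiv:2306.16008.

\bibitem[GPPS17]{GPPS17} N. Garofalo, A. Petrosyan, C. A. Pop, M. Smit Vega Garcia, \emph{Regularity of the free boundary for the obstacle problem for the fractional Laplacian with drift}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 533--570.

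\bibitem[IL90]{IL90} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem[K\"uh21]{Kuh21} F. K\"uhn, \emph{A Liouville theorem for L\'evy generators}, Positivity 25 (2021); arXiv:2001.02528.

\bibitem[PP15]{PP15} A. Petrosyan, C. A. Pop, \emph{Optimal regularity of solutions to the obstacle problem for the fractional Laplacian with drift}, J. Funct. Anal. 268 (2015), 417--472.

\bibitem[RS19]{RS19} X. Ros-Oton, J. Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. 51 (2019); arXiv:1610.05666.

\bibitem[RW23]{RW23} X. Ros-Oton, M. Weidner, \emph{Obstacle problems for nonlocal operators with singular kernels}, arXiv:2308.01695.

\bibitem[Sil07]{Sil07} L. Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. 60 (2007), 67--112.

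\end{thebibliography}

\end{document}
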